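\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Binomial identities and the $S$-unit equation]{Binomial Identities and the $S$-Unit Equation over Cyclotomic $\mathbb{Z}_\ell$-Extensions}
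\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Siksek and Visser showed that the $S$-unit equation $x+y=1$ can have infinitely many solutions in the cyclotomic $\mathbb{Z}_\ell$-extension of $\mathbb{Q}$ when $\ell\in\{2,3,5,7\}$. Their solutions are obtained by evaluating three-term identities between products of binomials at roots of unity. We settle the question of whether such a construction exists for a larger prime: it does not. We prove that a three-term identity between products of binomials depends on at most four independent monomials, and that the only one depending on four is the trigonometric case of the three-term identity of Weierstrass.

As a consequence, for every $\ell\geq 11$ and every $N$, the $S$-unit equation over this $\mathbb{Z}_\ell$-extension has only finitely many solutions in which $x$ and $y$ have at most $N$ cyclotomic factors. We prove a quantitative form of this statement over every number field. We also show that for each $N\geq 8$, the number of solutions with at most $N$ factors in the $p$th cyclotomic field has order of magnitude $p^4$. Finiteness without a bound on the number of factors remains open.
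\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $F$ be a number field, $S$ a finite set of primes of $F$, and $\ell$ a prime number. Write $F_\infty$ for the cyclotomic $\bbZ_\ell$-extension of $F$. By the theorem of Siegel, Mahler and Lang \cite{lang}, the equation
\begin{equation}\label{eqn:unit}
x+y=1
\end{equation}
has finitely many solutions in $S$-units of each finite layer of $F_\infty$. Some finiteness theorems are expected to persist over $F_\infty$ itself. For instance, a conjecture of Parshin and Zarhin \cite{zarhin-parshin} predicts that a curve of genus at least $2$ has finitely many points over $F_\infty$.

Siksek and Visser \cite{siksek-visser} discovered that the $S$-unit equation can behave differently. If $F=\bbQ$, $S=\{\ell\}$ and $\ell\in\{2,3,5,7\}$, then \eqref{eqn:unit} has infinitely many solutions in $S$-units of $F_\infty$. The construction starts from an identity
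\begin{equation}\label{eqn:three-term}
f_0+f_1+f_\infty=0
\end{equation}
in which each term is a product of binomials. Evaluating at roots of unity of $\ell$-power order and dividing by one term gives solutions in $\bbQ(\mu_{\ell^\infty})$. For odd $\ell$, these lie in $F_\infty$ when the identity has a suitable cyclic symmetry of order $\ell-1$. The list of primes treated in \cite{siksek-visser} stops at $7$, which leaves the following question.

\begin{question}\label{que:main}
Is there a prime $\ell\geq 11$ for which an identity \eqref{eqn:three-term} produces infinitely many solutions to the $S$-unit equation in the cyclotomic $\bbZ_\ell$-extension of $\bbQ$?
\end{question}

The degrees, the number of factors and the number of variables in \eqref{eqn:three-term} are all unrestricted, so a finite computation cannot give a negative answer. In this article we prove that the answer is negative. The proof has a geometric part, which concerns the identities themselves, and an arithmetic part, which recovers an identity from a single solution.

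\subsection{Identities between products of binomials}

Dividing \eqref{eqn:three-term} by $f_\infty$ gives a rational function $u$ on an algebraic torus such that $u$ and $1-u$ both factor into monomials, binomials and their inverses. We call a nonconstant function of this kind a \emph{binomial solution}. Its \emph{rank} is the number of independent monomials on which it depends. (See Definition~\ref{def:binomial-solution}.)

The cross-ratio of four variables is a binomial solution of rank $3$. There is also a classical example of rank $4$. Put $c_i=z_i+z_i^{-1}$, so that $c_i-c_j=(z_i-z_j)(1-z_i^{-1}z_j^{-1})$, and set
\begin{equation}\label{eqn:weierstrass}
w=\frac{(c_1-c_2)(c_3-c_4)}{(c_1-c_4)(c_3-c_2)},\qquad
1-w=\frac{(c_1-c_3)(c_4-c_2)}{(c_1-c_4)(c_3-c_2)}.
\end{equation}
This is the trigonometric degeneration of the three-term identity of Weierstrass for the sigma function; see \cite{koornwinder} for its history.

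The corresponding problem for products of \emph{linear forms} has been studied from several points of view. Edelstein and Kelly \cite{edelstein-kelly} proved that if three disjoint nonempty finite sets in real space have the property that a line meeting two of them meets the third, then they span an affine space of dimension at most $3$. Their three-dimensional example is the twelve-point desmic configuration, whose uniqueness was studied by Borwein \cite{borwein}. Over $\bbC$, pencils with three completely reducible members correspond to the multinets of Falk and Yuzvinsky \cite{falk-yuzvinsky}, and Pereira and Yuzvinsky \cite{pereira-yuzvinsky} bounded their dimension. Theorems of Sylvester--Gallai type also give rank bounds for identities in algebraic complexity theory \cite{kayal-saraf}.

\subsubsection{\textbf{Contributions of this article}}

Our first result shows that \eqref{eqn:weierstrass} is the unique identity of largest rank.

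\begin{restatable*}{theorem}{classification}\label{thm:classification}
Every binomial solution has rank at most $4$. If $u$ is a binomial solution of rank $4$ on a torus $T$ of dimension $4$, then there are a point $p\in T$, a torus $T'$, and isogenies $\phi\colon T'\to T$ and $\psi\colon T'\to\bbG_m^4$ such that $u(p\cdot\phi(z))=w(\psi(z))$.
\end{restatable*}

The bound on the rank comes from applying the projection argument of Edelstein and Kelly at one point of the torus. It does not suffice for $\ell=11$ and $\ell=13$, since symmetries of order $10$ and $12$ exist in dimension $4$. The classification in rank $4$ uses the global geometry of the torus. The zeros of the $f_i$ cut out an arrangement of curves without double points on each component of the base locus of $u$. Such a component is a two-dimensional torus, and an Euler characteristic count forces the curves to have exactly three directions. This is enough to determine the identity.

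\subsection{Cyclotomic solutions to the $S$-unit equation}

Given a number field $K$, we say that a number has \emph{length at most $N$ over $K$} if it is a product of an element of $K^\times$, a root of unity of $\ell$-power order, and at most $N$ factors $(1-\alpha\zeta)^{\pm1}$ with $\alpha\in K^\times$ and $\zeta\in\mu_{\ell^\infty}$. The values of a fixed identity at $\ell$-power roots of unity have bounded length. In particular, this holds for the solutions constructed in \cite{siksek-visser}.

\subsubsection{\textbf{Contributions of this article}}

We show that solutions of small length stay near the bottom of the tower.

\begin{restatable*}{theorem}{shortsolutions}\label{thm:tower}
Let $F$ be a number field and let $\ell$ be an odd prime such that
\[
m=[F(\mu_\ell):F]\notin\{1,2,3,4,6\}.
\]
Let $K$ be a finite Galois extension of $F$ containing $\mu_\ell$, and let $N\geq1$. If $x\in F_\infty$ and both $x$ and $1-x$ have length at most $N$ over $K$, then
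\[
[F(x):F]\leq [K:F]\,(2N)^{CN},
\]
where $C$ is an effectively computable constant depending only on $m$.
\end{restatable*}

For fixed $F$, $K$ and $\ell$, it follows that a solution generating the $n$th layer of $F_\infty$ has length $\gg n/\log n$. When $F=\bbQ$ we have $m=\ell-1$, and Corollary~\ref{cor:finiteness} below answers Question~\ref{que:main}. Together with \cite{siksek-visser}, it shows that the primes admitting an infinite family of solutions of bounded length are exactly $2$, $3$, $5$ and $7$.

Theorem~\ref{thm:classification} also controls the number of solutions as the conductor runs through the primes. For a prime $p$, let $E_N(p)$ be the set of $x\in\bbQ(\mu_p)$ such that each of $x$ and $1-x$ can be written as
\[
\pm\zeta_0\prod_{j=1}^{n}(1-\zeta_j)^{\pm1},\qquad n\leq N,\quad \zeta_0\in\mu_p,\quad \zeta_1,\dots,\zeta_n\in\mu_p\smallsetminus\{1\}.
\]
Counting expressions gives $\#E_N(p)=O_N(p^{N+1})$. The true exponent does not grow with $N$.

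\begin{restatable*}{theorem}{counting}\label{thm:count}
For each $N\geq 8$, we have $p^4\ll\#E_N(p)\ll_N p^4$ for all sufficiently large primes $p$.
\end{restatable*}

\subsection{Additional context and limitations}

For $F=\bbQ$, $S=\emptyset$ and $\ell\geq5$, Freitas, Kraus and Siksek \cite{fks} showed by a congruence argument at $\ell$ that \eqref{eqn:unit} has no solutions in units of $F_\infty$. Our results allow any finite set $S$.

We do not prove that the $S$-unit equation has finitely many solutions over $F_\infty$ when $\ell\geq 11$. Theorem~\ref{thm:tower} leaves room for solutions of unbounded length, and it says nothing about $S$-units that are not products of cyclotomic numbers. What it rules out is every infinite family of bounded length, and hence every construction from a fixed identity.

\subsection{Notation and Conventions}

\begin{itemize}
\item We fix an embedding $\overline{\bbQ}\subset\bbC$. Tori are over $\bbC$ unless another field is named.
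\item $X(T)$ is the character group of a torus $T$, and $X(T)_\bbQ=X(T)\otimes\bbQ$.
\item A translate of a subtorus is regarded as a torus by choosing an origin.
\item For a lattice $M$ and $s\in M$, the corresponding monomial in the group ring $K[M]$ is written $[s]$.
\item $\Phi_m$ is the $m$th cyclotomic polynomial and $\varphi(m)$ is its degree.
\item An $S$-unit of $F_\infty$ is an element that is a unit at all primes not lying above $S$.
\end{itemize}

\section{Background on arrangements and roots of unity}

\subsection{Arrangements in tori}

A \emph{wall} in a torus $T$ is a translate of a subtorus of codimension one. It has an equation $\chi=c$ with $\chi\in X(T)$ primitive and $c\in\bbC^\times$. Its \emph{direction} is the class of $\chi$ in the projective space $\bbP(X(T)_\bbQ)$ of lines in $X(T)_\bbQ$. We will often use two elementary facts. Distinct walls through a common point have distinct directions, and walls whose characters are linearly independent have a common point.

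We need the following classical theorem; see \cite{borwein-moser}.

\begin{theorem}[Sylvester--Gallai]\label{thm:sg}
If a finite subset of a real projective space is not contained in a line, then some line contains exactly two of its points.
\end{theorem}

On a two-dimensional torus, arrangements without double points do exist, but they are very special. The proof is the Euler characteristic argument of Melchior \cite{melchior}, carried out on a torus in place of the projective plane.

\begin{lemma}\label{lem:three-directions}
Let $\cW$ be a finite set of walls in a torus of dimension $2$, not all of the same direction. Suppose that every point lying on two walls of $\cW$ lies on a third. Then the walls of $\cW$ have exactly three directions.
\end{lemma}

\begin{proof}
The abstract groups $\bbC^\times$ and $\bbR/\bbZ$ are isomorphic, since each is the direct sum of $\bbQ/\bbZ$ and a $\bbQ$-vector space of dimension $2^{\aleph_0}$. An isomorphism induces a bijection $(\bbC^\times)^2\to(\bbR/\bbZ)^2$ that is compatible with characters. It carries walls to closed geodesics and preserves directions and incidences. We may therefore work with geodesics in $(\bbR/\bbZ)^2$.

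At least two directions occur, so the geodesics define a cell decomposition whose faces lift to bounded convex polygons in $\bbR^2$. Let $v$, $e$ and $f$ be the numbers of vertices, edges and faces. Every vertex has degree at least $6$ and every face has at least $3$ sides. Hence
\[
0=v-e+f\leq \frac e3-e+\frac{2e}{3}=0.
\]
Thus every vertex has degree $6$ and every face is a triangle.

Lift the decomposition to $\bbR^2$ and give each face the metric of a unit equilateral triangle. The result is a complete, simply connected, flat surface, so the decomposition is combinatorially the equilateral tiling of the plane. A lifted geodesic enters and leaves each vertex along opposite edges, and so corresponds to a line of that tiling. The lifted geodesics therefore fall into three families of pairwise disjoint lines. Disjoint lines in $\bbR^2$ are parallel, so there are at most three directions. There are at least three because three walls pass through each vertex.
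\end{proof}

\subsection{Lifting relations between roots of unity}

It is a familiar principle that a polynomial relation between roots of unity continues to hold on a torsion coset determined by its vanishing subsums; compare \cite{mann,laurent}. We use the following elementary form.

\begin{lemma}\label{lem:lifting}
Let $K$ be a number field and let $H$ be a group of roots of unity in $K$. Let $M$ be a lattice and let $\ev\colon M\to\bbC^\times$ be a homomorphism, extended linearly to $\bbC[M]$. Let $\Sigma\subset M$ be a finite set such that elements of $\ev(\Sigma)$ lying in distinct cosets of $H$ are linearly independent over $K$. Let $M_1\subset M$ be a subgroup containing every difference $s-s'$ with $s,s'\in\Sigma$ and $\ev(s-s')\in H$.

If $f\in K[M]$ is supported on $\Sigma$ and $\ev(f)=0$, then $f$ lies in the ideal generated by the elements $[s]-\ev(s)$ with $s\in M_1$.
\end{lemma}

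\begin{proof}
Write $f=\sum_i f_i$, grouping the terms according to the coset of $H$ containing $\ev(s)$. By linear independence, $\ev(f_i)=0$ for each $i$. If $[s_i]$ is a monomial occurring in $f_i$, then $f_i$ is congruent to $\ev(f_i)\ev(s_i)^{-1}[s_i]=0$ modulo the ideal.
\end{proof}

\section{Main Definitions and Statement of Main Results}

\begin{definition}\label{def:binomial-solution}
A \emph{binomial solution} on a torus $T$ is a nonconstant function $u\in\bbC(T)$ such that the divisors of $u$ and $1-u$ on $T$ are supported on walls. These are the \emph{walls of $u$}. The \emph{color} of a wall of $u$ is the value $0$, $1$ or $\infty$ taken by $u$ at its generic point. We write $V(u)\subset X(T)_\bbQ$ for the span of the characters of the walls of $u$. The \emph{rank} of $u$ is $\dim V(u)$.
\end{definition}

No condition is imposed on the coefficients or the multiplicities. Walls of different colors may have the same direction, as they do for $u=(z-1)/(z-2)$.

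\begin{definition}\label{def:length}
Fix a prime $\ell$ and a number field $K$. A nonzero algebraic number has \emph{length at most $N$ over $K$} if it can be written as
\[
c\,\zeta_0\prod_{j=1}^{n}(1-\alpha_j\zeta_j)^{\varepsilon_j}
\]
with $n\leq N$, $c,\alpha_j\in K^\times$, $\zeta_j\in\mu_{\ell^\infty}$, $\alpha_j\zeta_j\neq1$ and $\varepsilon_j\in\{\pm1\}$.
\end{definition}

For example, if $\zeta\in\mu_{\ell^\infty}$ and $\zeta^r\neq1$, then by M\"obius inversion the length of $\Phi_r(\zeta)$ over $\bbQ$ is at most the number of divisors of $r$.

\begin{example}\label{ex:five}
Let $\ell=5$ and let $\omega\in\bbZ_5$ satisfy $\omega^2=-1$. The cyclotomic $\bbZ_5$-extension of $\bbQ$ is the fixed field of the automorphism $\zeta\mapsto\zeta^\omega$ of $\bbQ(\mu_{5^\infty})$. For $\zeta\in\mu_{5^\infty}$ of large order, put
\[
x=w(\zeta,\zeta^\omega,\zeta^2,\zeta^{2\omega}).
\]
The automorphism interchanges $c_1$ with $c_2$ and $c_3$ with $c_4$, so it fixes $x$. By \eqref{eqn:weierstrass}, both $x$ and $1-x$ are $\{5\}$-units of length at most $8$. This is the kind of construction that Theorem~\ref{thm:tower} excludes for $\ell\geq11$.
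\end{example}

\subsection{Statement of Main Results}

\classification

\shortsolutions

\begin{corollary}\label{cor:finiteness}
Let $F$ be a number field and let $\ell$ be an odd prime with $[F(\mu_\ell):F]\notin\{1,2,3,4,6\}$. This holds for every prime $\ell>6[F:\bbQ]+1$, and in particular for $F=\bbQ$ and $\ell\geq11$. For every finite set $S$ of primes of $F$, every number field $K$ and every $N$, the equation $x+y=1$ has only finitely many solutions in $S$-units of $F_\infty$ of length at most $N$ over $K$.
\end{corollary}

\begin{proof}
Enlarge $K$ so that it is Galois over $F$ and contains $\mu_\ell$. By Theorem~\ref{thm:tower}, all such solutions lie in one finite layer of $F_\infty$. The $S$-unit equation over a number field has finitely many solutions \cite{lang}.
\end{proof}

\counting

\section{No binomial solutions of rank greater than $4$}\label{sec:rank-bound}

Throughout this section, $u$ is a binomial solution on $T$. We first reduce to the case in which the rank equals $\dim T$. We then show that the walls of $u$ induce an arrangement without ordinary crossings on each component of the base locus. Theorem~\ref{thm:sg} bounds the dimension of such a component.

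\begin{lemma}\label{lem:quotient}
Let $T_0\subset T$ be the subtorus annihilated by $V(u)\cap X(T)$. Then $u$ is the pullback of a binomial solution on $T/T_0$ whose rank is $\dim T/T_0=\dim V(u)$. In particular, $V(u)\neq0$.
\end{lemma}

\begin{proof}
The units of $\bbC[T]$ are the constant multiples of characters. Hence each of $u$ and $1-u$ is the product of such a unit and of powers of equations $\chi-c$ of walls of $u$. These equations are invariant under $T_0$. For each $t\in T_0$ there are therefore constants $a$ and $b$ with
\[
u(tz)=a\,u(z),\qquad 1-u(tz)=b\,(1-u(z)).
\]
Adding gives $1=b+(a-b)u$. As $u$ is not constant, $a=b=1$. Thus $u$ descends to $T/T_0$, and its walls descend with it.
\end{proof}

Choose pairwise coprime $f_0,f_1,f_\infty\in\bbC[T]$ with
\[
f_0+f_1+f_\infty=0,\qquad u=-f_0/f_\infty .
\]
The walls of color $i$ are the irreducible components of the locus $f_i=0$. We call a line in $\bbP(X(T)_\bbQ)$ \emph{mixed} if it is spanned by the directions of two walls of $u$ that have different colors and different directions.

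\begin{lemma}\label{lem:third-wall}
Let $A$ and $B$ be walls of $u$ of different colors, and let $Y$ be a component of $A\cap B$. Then $Y$ lies in a wall $C$ of the third color. The directions of $A$, $B$ and $C$ are three distinct collinear points.
\end{lemma}

\begin{proof}
The variety $Y$ is a translate of a subtorus of codimension $2$. Two of the $f_i$ vanish on $Y$, so the third does as well. Since $Y$ is irreducible, it lies in a wall $C$ of the third color. The character of $C$ is constant on $Y$, so it lies in the $\bbQ$-span of the characters of $A$ and $B$. The three walls are distinct and have a common point, so their directions are distinct.
\end{proof}

For $p\in T$, let $\cD_p$ be the set of directions of the walls of $u$ through $p$. Each element of $\cD_p$ comes from exactly one wall through $p$ and inherits its color. By Lemma~\ref{lem:third-wall}, a line through two points of $\cD_p$ of different colors contains a point of $\cD_p$ of the third color.

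\begin{lemma}\label{lem:vertex}
If $u$ has rank $\dim T\geq2$, then there is a point $p\in T$ such that $\cD_p$ spans $\bbP(X(T)_\bbQ)$ and contains points of all three colors.
\end{lemma}

\begin{proof}
If two of the $f_i$ were units, then the third would have at most two terms and $u$ would have rank at most $1$. So at least two colors occur. If any two walls of different colors had the same direction, then all walls would have the same direction. So there are two walls with different colors and different directions. Extend their characters to a basis of $X(T)_\bbQ$ using other walls of $u$, and let $p$ be a common point of the chosen walls. The third color occurs by Lemma~\ref{lem:third-wall}.
\end{proof}

Let $A$, $B$ and $Y$ be as in Lemma~\ref{lem:third-wall}, and let $L$ be the mixed line spanned by the directions of $A$ and $B$. The points of $\bbP(X(Y)_\bbQ)$ correspond to the planes in $\bbP(X(T)_\bbQ)$ containing $L$. A wall of $u$ whose direction $d$ is not on $L$ meets $Y$ in a nonempty finite union of walls of $Y$. Their common direction corresponds to the plane spanned by $L$ and $d$. Let $\cW_Y$ be the set of walls of $Y$ that arise in this way.

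The next lemma is the projection argument of \cite{edelstein-kelly} in our setting.

\begin{lemma}\label{lem:no-ordinary}
Let $p\in Y$.
\begin{enumerate}
\item If a plane $\Pi\supset L$ contains a point of $\cD_p\smallsetminus L$, then $\Pi\smallsetminus L$ contains points of $\cD_p$ of all three colors.
\item If two walls of $\cW_Y$ pass through $p$, then a third wall of $\cW_Y$ passes through $p$ whose direction is collinear with theirs.
\end{enumerate}
\end{lemma}

\begin{proof}
The line $L$ contains points of $\cD_p$ of all three colors. Let $d\in\cD_p\cap(\Pi\smallsetminus L)$ have color $i$. For $j\neq i$, join $d$ to a point of $\cD_p\cap L$ of color $j$. This line contains a point of $\cD_p$ of the remaining color, and that point is not on $L$. This proves (1).

Two walls of $\cW_Y$ through $p$ correspond to distinct planes $\Pi_1,\Pi_2\supset L$ as in (1). Choose points $d_1\in\Pi_1\smallsetminus L$ and $d_2\in\Pi_2\smallsetminus L$ of $\cD_p$ with different colors. The line $d_1d_2$ does not meet $L$, and it contains a third point $d_3$ of $\cD_p$. Projection from $L$ sends $d_1,d_2,d_3$ to three distinct collinear points. The wall through $p$ with direction $d_3$ gives the required member of $\cW_Y$.
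\end{proof}

\begin{proposition}\label{prop:rank-bound}
Every binomial solution has rank at most $4$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:quotient}, we may assume that $u$ has rank $k=\dim T$. Suppose that $k\geq5$. Choose $p$ as in Lemma~\ref{lem:vertex}, choose walls $A$ and $B$ through $p$ of different colors, and let $Y$ be the component of $A\cap B$ containing $p$. The directions of the walls of $\cW_Y$ through $p$ span $\bbP(X(Y)_\bbQ)$, which has dimension $k-3\geq2$. By Lemma~\ref{lem:no-ordinary}(2), no line contains exactly two of them. This contradicts Theorem~\ref{thm:sg}.
\end{proof}

\section{Binomial solutions of rank $4$}\label{sec:rank-four}

In this section we finish the proof of Theorem~\ref{thm:classification} and determine the possible symmetries. Until the end of that proof, $u$ is a binomial solution of rank $4$ on a torus $T$ of dimension $4$. Let $\cD\subset\bbP(X(T)_\bbQ)\cong\bbP^3(\bbQ)$ be the set of directions of \emph{all} walls of $u$, and fix a point $p$ as in Lemma~\ref{lem:vertex}.

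Lemma~\ref{lem:three-planes} shows that $\cD$ lies on three planes through any mixed line. Lemma~\ref{lem:quadrangle} uses this to determine the projection of $\cD$ from a point of $\cD_p$. Proposition~\ref{prop:desmic} recovers $\cD$ from four such projections. It then remains to locate the walls in each direction.

\begin{lemma}\label{lem:three-planes}
If $L$ is a mixed line, then exactly three planes containing $L$ meet $\cD\smallsetminus L$. If $L$ is spanned by two points of $\cD_p$ of different colors, then each of these planes contains points of $\cD_p\smallsetminus L$ of all three colors.
\end{lemma}

\begin{proof}
Choose walls $A$ and $B$ of different colors whose directions span $L$, and a component $Y$ of $A\cap B$. Then $Y$ has dimension $2$. The directions of $\cW_Y$ correspond to the planes containing $L$ that meet $\cD\smallsetminus L$, and there are at least two of these because $\cD$ spans $\bbP^3$. By Lemma~\ref{lem:no-ordinary}(2), the set $\cW_Y$ satisfies the hypothesis of Lemma~\ref{lem:three-directions}. This proves the first claim.

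For the second, choose $A$, $B$ and $Y$ to contain $p$. As $\cD_p$ spans $\bbP^3$, at least two walls of $\cW_Y$ pass through $p$, and hence three do. Now apply Lemma~\ref{lem:no-ordinary}(1).
\end{proof}

Recall that four points in a projective plane, no three of them collinear, have three \emph{diagonal points}, where the pairs of opposite connecting lines meet. Over $\bbQ$, any such quadruple is projectively equivalent to $(1:\pm1:\pm1)$, whose diagonal points are the three coordinate points.

\begin{lemma}\label{lem:quadrangle}
Let $a\in\cD_p$. Project from $a$ to a plane. Let $\overline{\cD}$ be the image of $\cD\smallsetminus\{a\}$, and let $\cP$ be the image of the points of $\cD_p$ whose color differs from that of $a$. Then $\cP$ consists of four points, no three of them collinear, and $\overline{\cD}$ consists of $\cP$ and its three diagonal points. Each diagonal point is the image of a point of $\cD_p$ with the same color as $a$.
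\end{lemma}

\begin{proof}
The three colors play symmetric roles, so we may assume that $a$ has color $0$. Each $P\in\cP$ corresponds to a mixed line $L_P$ through $a$, which contains points of $\cD_p$ of all three colors. Every point of $\cD_p$ of color $0$ lies on a line joining points of colors $1$ and $\infty$. Thus the points of these two colors span $\bbP^3$, and $\cP$ is not contained in a line.

By Lemma~\ref{lem:three-planes}, exactly three lines join a given $P\in\cP$ to the other points of $\overline{\cD}$, and each of them contains a second point of $\cP$. In particular, $\#\cP\geq4$. Moreover, no line contains more than three points of $\overline{\cD}$, as one sees from a point of $\cP$ outside that line.

Let $P,P'\in\cP$ be distinct. Choose points $b\in L_P$ and $c\in L_{P'}$ of $\cD_p$ with colors $1$ and $\infty$. The line $bc$ does not pass through $a$, and it contains a point of $\cD_p$ of color $0$. The image of this point is a third point of $\overline{\cD}$ on $PP'$. Hence each of the three lines through $P$ contains exactly three points of $\overline{\cD}$, and $\#\overline{\cD}=7$.

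Let $t_i$ be the number of lines containing exactly $i$ points of $\overline{\cD}$. Counting pairs gives $t_2+3t_3=21$. By Theorem~\ref{thm:sg} we have $t_2>0$, so $t_2\geq3$. A line counted by $t_2$ contains no point of $\cP$, so at least three points of $\overline{\cD}$ lie outside $\cP$. Therefore $\#\cP=4$.

The three lines through $P\in\cP$ now contain exactly one further point of $\cP$ each, so no three points of $\cP$ are collinear. If $Q\in\overline{\cD}\smallsetminus\cP$, then the line from $Q$ to any point of $\cP$ contains a second point of $\cP$. So $Q$ is a diagonal point. Finally, $Q$ is the third point of $\overline{\cD}$ on some line $PP'$, and we obtained that point above as the image of a point of color $0$.
\end{proof}

\begin{proposition}\label{prop:desmic}
There is a basis $e_1,\dots,e_4$ of $X(T)_\bbQ$ in which the directions of the walls of $u$ are as follows.
\begin{itemize}
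\item Color $0$: the four coordinate points.
\item Color $1$: the four points $(\pm1:\pm1:\pm1:\pm1)$ with an even number of minus signs.
\item Color $\infty$: the four points $(\pm1:\pm1:\pm1:\pm1)$ with an odd number of minus signs.
\end{itemize}
All twelve directions belong to $\cD_p$.
\end{proposition}

\begin{proof}
Take $a\in\cD_p$ of color $0$ and write $\cP=\{P_1,\dots,P_4\}$ as in Lemma~\ref{lem:quadrangle}. Join a point of $\cD_p\cap L_{P_2}$ of color $1$ to a point of $\cD_p\cap L_{P_3}$ of color $\infty$. The resulting mixed line avoids $a$ and projects onto $P_2P_3$, so it does not meet $L_{P_1}$. Each plane containing it meets $L_{P_1}$ in one point. By Lemma~\ref{lem:three-planes}, the line $L_{P_1}$ contains at most three points of $\cD$. It therefore contains exactly one point of $\cD_p$ of each color.

The same holds for the other $L_{P_i}$, so $\cD_p$ has four points of color $1$ and four of color $\infty$. By symmetry it has four points of color $0$. Those other than $a$ project to the three diagonal points, which are not collinear. Thus the points of color $0$ are the coordinate points of a basis $e_1,\dots,e_4$.

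Projection from $e_i$ deletes the $i$th coordinate. By Lemma~\ref{lem:quadrangle}, it sends the points of $\cD_p$ of colors $1$ and $\infty$ to a quadruple whose diagonal points are the coordinate points. Such a quadruple has the form $(x:\pm y:\pm z)$ with $xyz\neq0$. In particular, a point of $\cD_p$ of color $1$ has no zero coordinate. Rescale the $e_i$ so that one of these points is $(1:1:1:1)$. For every $i$, projection from $e_i$ then sends each other point of $\cD$ either to a coordinate point or to one of the points $(1:\pm1:\pm1)$.

A point with exactly two or exactly three nonzero coordinates has a projection with exactly two nonzero coordinates, so it is not in $\cD$. If a point of $\cD$ has four nonzero coordinates, then they all have the same absolute value. Hence $\cD$ is contained in the set of twelve points in the statement. Since $\#\cD_p=12$, both $\cD_p$ and $\cD$ equal this set.

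Two sign vectors differing only in the $i$th coordinate are collinear with $e_i$, so they have different colors in $\cD_p$. This gives the stated colors for the walls through $p$. A line joining two points in the same one of the three classes contains no third point of $\cD$. If some wall had a color different from that of its direction in $\cD_p$, then this wall and a wall through $p$ with another direction in the same class would contradict Lemma~\ref{lem:third-wall}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
The bound on the rank is Proposition~\ref{prop:rank-bound}. For the second claim, translate so that $p$ is the identity. Define $\theta_1,\dots,\theta_4\in X(T)_\bbQ$ by
\[
e_1=\theta_1+\theta_2,\quad e_2=\theta_1-\theta_2,\quad e_3=\theta_3+\theta_4,\quad e_4=\theta_3-\theta_4.
\]
By Proposition~\ref{prop:desmic}, the directions of colors $0$, $1$ and $\infty$ are those of
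\[
\{\theta_1\pm\theta_2,\ \theta_3\pm\theta_4\},\qquad
\{\theta_1\pm\theta_3,\ \theta_2\pm\theta_4\},\qquad
\{\theta_1\pm\theta_4,\ \theta_2\pm\theta_3\},
\]
respectively. We regard the $24$ vectors $\pm\theta_i\pm\theta_j$, which form the root system $D_4$, as linear forms on the Lie algebra of $T$.

For a root $\alpha$, the walls with direction $\alpha$ pull back under the exponential map to a set $\{\alpha\in\Lambda_\alpha\}$. Here $\Lambda_\alpha\subset\bbC$ is a finite union of cosets of an infinite cyclic subgroup of $2\pi i\bbQ$. We have $0\in\Lambda_\alpha$ and $\Lambda_{-\alpha}=-\Lambda_\alpha$. If $\alpha$, $\beta$ and $\gamma=\alpha+\beta$ are roots, then they have three different colors and give all the points of $\cD$ on their line. Lemma~\ref{lem:third-wall} yields
\[
\Lambda_\alpha+\Lambda_\beta\subset\Lambda_\gamma .
\]
In particular $\Lambda_\alpha\subset\Lambda_\gamma$, and the relation $\alpha=\gamma+(-\beta)$ gives equality. Any two roots of $D_4$ are joined by a chain of roots whose successive differences are roots. So all the $\Lambda_\alpha$ are equal to one set $\Lambda$, which is a group. It contains an infinite cyclic subgroup of $2\pi i\bbQ$ with finite index. After multiplying all the $\theta_j$ by one rational number, we may assume that $\Lambda=2\pi i\bbZ$.

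Next we compare multiplicities. Let $B$ and $C$ be walls of different colors. They have different directions, so they meet. A general point of a component of $B\cap C$ lies on exactly one more wall $A$, which has the third color. Both $B$ and $C$ are transverse to $A$. On $A$, the two polynomials $f_i$ that do not vanish identically are negatives of each other. Comparing their orders of vanishing shows that $B$ and $C$ occur with the same multiplicity. Hence all walls have a common multiplicity $n$.

Let $T'$ be the torus with character group $X(T)+\sum_j\bbZ\theta_j$. It has an isogeny $\phi$ to $T$ and an isogeny $\psi$ to $\bbG_m^4$ given by the $\theta_j$. Pull back $u$ and $w$ to $T'$. By \eqref{eqn:weierstrass} and the description of $\Lambda$, they have the same walls with the same colors, and the walls of $w$ have multiplicity one. Thus
\[
u=a\,w^n,\qquad 1-u=b\,(1-w)^n
\]
for units $a,b\in\bbC[T']$. The unit $b$ equals $1$ on each wall of color $0$. Since these walls have more than one direction, $b=1$. The walls of color $1$ show in the same way that $a=1$. Now $w^n+(1-w)^n=1$, which forces $n=1$ and $u=w$.
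\end{proof}

\begin{corollary}\label{cor:symmetry}
Let $u$ be a binomial solution of any rank. Let $g$ be a linear automorphism of $V(u)$ that sends the direction of each wall of $u$ to the direction of a wall of the same color. If $\Phi_m(g)=0$, then $m\in\{1,2,3,4,6\}$.
\end{corollary}

\begin{proof}
The nonzero space $V(u)$ is a vector space over $\bbQ[t]/(\Phi_m(t))$, so $\varphi(m)$ divides the rank of $u$. Suppose that $m\notin\{1,2,3,4,6\}$. Then $\varphi(m)\geq4$, so $u$ has rank $4$ and $g$ acts irreducibly on $V(u)$.

By Lemma~\ref{lem:quotient}, we may use the basis from Proposition~\ref{prop:desmic}. Since $g$ permutes the coordinate points, its matrix is monomial. Since it sends $(1:1:1:1)$ to a sign vector, its nonzero entries have equal absolute values. These entries are $\pm1$ because $g$ has finite order. As $g$ preserves color $1$, the product of the entries is $1$. By irreducibility, the underlying permutation is a $4$-cycle. It follows that $g^4=1$, so $m$ divides $4$. This is a contradiction.
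\end{proof}

\section{No solutions of small length in high layers}\label{sec:tower}

We now prove Theorem~\ref{thm:tower}. A solution $x\in F_\infty$ satisfies two relations: the equation $x+(1-x)=1$, and invariance under $\Gal(F(\mu_{\ell^\infty})/F_\infty)$. We lift both to a torsion coset of a torus on which this group acts. By Corollary~\ref{cor:symmetry}, the lift of $x$ must be constant. Then $x$ lies in the field of definition of the coset, whose degree we can bound.

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
The group $\Gal(F(\mu_{\ell^\infty})/F_\infty)$ is cyclic of order $m$. A generator acts on $\mu_{\ell^\infty}$ by $\zeta\mapsto\zeta^\omega$, where $\omega\in\bbZ_\ell^\times$ is a root of $\Phi_m$. Extend this generator to an automorphism $\sigma$ of $\overline{\bbQ}$. Then $\sigma(K)=K$ and $\sigma(x)=x$.

Write $H=K\cap\mu_{\ell^\infty}=\mu_{\ell^a}$. Since $\ell$ is odd and $a\geq1$, we have $[K(\mu_{\ell^b}):K]=\ell^{b-a}$ for all $b\geq a$. Consequently, elements of $\mu_{\ell^\infty}$ in distinct cosets of $H$ are linearly independent over $K$.

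\medskip\noindent\emph{Step 1: the two relations.}
Choose expressions for $x$ and $1-x$ as in Definition~\ref{def:length}. List all the roots of unity occurring in them, with repetition, as $\zeta_1,\dots,\zeta_r$, where $r\leq2N+2$. Let $M$ be the free module over $\bbZ[\omega]\cong\bbZ[t]/(\Phi_m(t))$ with basis $s_1,\dots,s_r$. Let $\ev\colon M\to\mu_{\ell^\infty}$ be the $\bbZ[\omega]$-linear map with $\ev(s_j)=\zeta_j$. We let $\sigma$ act on $\overline{\bbQ}[M]$ by
\[
\sigma(c\,[s])=\sigma(c)\,[\omega s].
\]
This is a ring automorphism, and it commutes with $\ev$.

Replace each $\zeta_j$ by $[s_j]$ in the two expressions and pass to a common denominator. We obtain $P,Q,R\in K[M]$, each a product of a monomial and binomials and of degree at most one in each $[s_j]$. None of them is killed by $\ev$, and
\[
x=\frac{\ev(P)}{\ev(R)},\qquad 1-x=\frac{\ev(Q)}{\ev(R)}.
\]
Therefore $\ev$ kills the two elements
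\begin{equation}\label{eqn:two-relations}
P+Q-R\qquad\text{and}\qquad P\,\sigma(R)-R\,\sigma(P).
\end{equation}
Both are supported on the set
\[
\Sigma=\Big\{\sum_{j=1}^r(\delta_j+\delta_j'\omega)s_j:\ \delta_j,\delta_j'\in\{0,1\}\Big\}.
\]

\medskip\noindent\emph{Step 2: the torsion coset.}
Let $M_0$ be the $\bbZ[\omega]$-submodule generated by the differences $s-s'$ with $s,s'\in\Sigma$ and $\ev(s-s')\in H$. Then $\ev(M_0)\subset H$. Let $M_1$ be the saturation of $M_0$ in $M$. It is again stable under $\omega$.

The lattice $M$ has rank $d=r\varphi(m)$, with $\bbZ$-basis $\omega^is_j$ for $0\leq i<\varphi(m)$. In this basis, $M_0$ is generated as a group by vectors whose entries are bounded by a constant $B\geq1$ depending only on $m$. If $M_0$ has rank $\rho$, then $[M_1:M_0]$ is the greatest common divisor of the $\rho\times\rho$ minors of a matrix of generators. Hadamard's inequality gives
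\[
[M_1:M_0]\leq (B\sqrt d)^d\leq(2N)^{CN}
\]
for an effectively computable $C=C(m)$. Let $\ell^{b-a}$ be the largest power of $\ell$ dividing $[M_1:M_0]$, and put $K'=K(\mu_{\ell^b})$. Then $\ev(M_1)\subset\mu_{\ell^b}$ and
\begin{equation}\label{eqn:degree}
[K':F]\leq[K:F]\,(2N)^{CN}.
\end{equation}

Let $I\subset\overline{\bbQ}[M]$ be the ideal generated by the elements $[s]-\ev(s)$ with $s\in M_1$. It defines a translate $Z$ of the subtorus with character group $M/M_1$. The variety $Z$ is defined over $K'$ and contains the point $\ev$. In particular, none of $P,Q,R$ vanishes identically on $Z$. The ideal $I$ is stable under $\sigma$, because
\[
\sigma\big([s]-\ev(s)\big)=[\omega s]-\ev(\omega s).
\]
By Lemma~\ref{lem:lifting}, both elements in \eqref{eqn:two-relations} belong to $I$. Hence the rational function $u=P/R$ on $Z$ satisfies
\[
1-u=Q/R,\qquad \sigma(u)=u.
\]

\medskip\noindent\emph{Step 3: the function $u$ is constant.}
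Suppose not. Each binomial factor of $P$, $Q$ and $R$ restricts on $Z$ either to a unit or to a function whose zero locus is a union of walls. So $u$ is a binomial solution on $Z$.

A wall of $u$ has an equation $[s]=c$ with $c\in\overline{\bbQ}^\times$, where the image of $s$ in $M/M_1$ is primitive. The automorphism $\sigma$ of $\overline{\bbQ}[M]/I$ fixes $u$ and sends $[s]-c$ to $[\omega s]-\sigma(c)$. Thus $[\omega s]=\sigma(c)$ is a wall of $u$ of the same color. Multiplication by $\omega$ therefore preserves $V(u)$ and satisfies the hypotheses of Corollary~\ref{cor:symmetry}. This contradicts $m\notin\{1,2,3,4,6\}$.

So $u$ is constant. As $u$ and $Z$ are defined over $K'$, this constant lies in $K'$. Evaluating at the point $\ev$ shows that it equals $x$. The theorem now follows from \eqref{eqn:degree}.
\end{proof}

\section{Counting solutions in $\bbQ(\mu_p)$}\label{sec:count}

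The upper bound in Theorem~\ref{thm:count} uses the same lifting argument without the Galois action. The lower bound comes from the values of $w$.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $x\in E_N(p)$. As in Section~\ref{sec:tower}, list the roots of unity in the expressions for $x$ and $1-x$ as $\zeta_1,\dots,\zeta_r$ with $r\leq2N+2$. This time take $M=\bbZ^r$, with $\ev\colon M\to\mu_p$ sending the $j$th basis vector to $\zeta_j$. We obtain $P,Q,R\in\bbQ[M]$ supported on $\Sigma=\{0,1\}^r$, none of them killed by $\ev$, such that $x=\ev(P)/\ev(R)$ and $\ev(P+Q-R)=0$.

Let $M_0$ be generated by the differences $s-s'$ with $s,s'\in\Sigma$ and $\ev(s)=\ev(s')$, and let $M_1$ be its saturation. The tuple $(r,P,Q,R,M_0)$ belongs to a finite set that depends only on $N$. For large $p$, the index $[M_1:M_0]$ is therefore prime to $p$, and $\ev$ is trivial on $M_1$. So $\ev$ is a point of order dividing $p$ on the torus $Z$ with character group $M/M_1$.

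Any set of fewer than $p$ distinct $p$th roots of unity is linearly independent over $\bbQ$. For $p>2^r$, Lemma~\ref{lem:lifting} with $H=\{1\}$ shows that $P+Q=R$ on $Z$. Hence $u=P/R$ is either constant on $Z$ or a binomial solution. In the second case, Lemma~\ref{lem:quotient} and Proposition~\ref{prop:rank-bound} show that $u$ factors through a quotient torus of dimension at most $4$. In both cases $u$ takes at most $p^4$ values at the points of order dividing $p$ where it is defined. This proves the upper bound.

For the lower bound, fix a generator $\zeta$ of $\mu_p$. For all but $O(p^3)$ tuples $(a_1,\dots,a_4)\in(\bbZ/p\bbZ)^4$, the twelve residues $a_i\pm a_j$ with $i<j$ are nonzero and distinct up to sign. For such a tuple, \eqref{eqn:weierstrass} shows that
\[
x=w(\zeta^{a_1},\zeta^{a_2},\zeta^{a_3},\zeta^{a_4})\in E_8(p).
\]
The numbers $1-\zeta^a$ with $1\leq a\leq(p-1)/2$ are multiplicatively independent, since $1-\zeta$ is not a unit and the cyclotomic units have finite index in the unit group \cite[Chapter~8]{washington}. So $x$ determines the four residues $a_1\pm a_2$ and $a_3\pm a_4$ that occur in its numerator, up to order and sign. For odd $p$, these residues determine the $a_i$. Each value of $x$ therefore arises from at most $2^4\cdot4!$ such tuples, and $\#E_8(p)\gg p^4$.
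\end{proof}

\end{document}
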